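# Schurian-finiteness of blocks of type $A$ Hecke algebras in quantum characteristic $2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebra is Schurian-finite if, up to isomorphism, it has only finitely many modules whose endomorphisms are all scalar. Ariki, Lyle and Speyer determined the Schurian-finite blocks of type $A$ Hecke algebras in quantum characteristic $e\geq3$. We complete the classification by settling the case $e=2$ in every characteristic. Some wild blocks turn out to be Schurian-finite, and in weights $3$ and $4$ the answer depends on both the core and the characteristic. As a consequence, $\tau$-tilting finiteness is not a derived invariant of symmetric algebras.

## 1 Introduction

Fix an algebraically closed field $\mathbb F$ of characteristic $p\geq0$. A finite-dimensional module over a finite-dimensional $\mathbb F$-algebra is *Schurian* if its endomorphism ring is $\mathbb F$. The algebra is *Schurian-finite* if it has finitely many such modules up to isomorphism. By [DIJ, Theorem 4.2], this is the same as being $\tau$-tilting finite.

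Let $\mathcal H_n$ be the Hecke algebra of $\mathfrak S_n$, of quantum characteristic $e$. Blocks of weight at most $1$ are representation-finite [EN]. Lyle and Speyer [LS], completing work of Ariki and Speyer, showed that all other blocks are Schurian-infinite when $e\geq3$; the two papers were merged as [ALS]. Speyer [Sp] then proved strict wildness for almost all of these blocks, and type $B$ is studied in [ALSW]. For $e=2$, the blocks of weight $2$ are tame and Schurian-finite. The blocks of weight at least $3$ are wild, and [ALS] leaves all of them undecided. We decide them here.

When $e=2$, write $B(k,w)$ for the block of weight $w$ with core $\rho_k=(k,k-1,\dots,1)$.

**Theorem A.** *Let $e=2$. Then $B(k,w)$ is Schurian-finite if and only if one of the following holds.*

1. *$w\leq2$.*
2. *$w=3$, and either $p\neq3$ or $k\leq1$.*
3. *$w=4$, $k\geq2$ and $p\notin\{2,3\}$.*

For $w=2$ and $p\neq2$, see the remark in the introduction of [ALS], which rests on work of Ariki and Wang. Theorem 3.5 covers $w\geq5$, and $w=4$ with $k\leq1$. The remaining cases are Theorem 3.7 for $p\notin\{2,3\}$, Theorem 3.8 for $p=2$, and Theorems 3.9 and 3.12 for $p=3$.

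Blocks of $\mathcal H_n$ are symmetric algebras, and blocks of equal weight are derived equivalent [CR]. Together with [ALS], Theorem A therefore gives the following.

**Theorem B.**

1. *A $p$-block of a symmetric group is Schurian-finite if and only if it has weight at most $1$, or $p=2$ and it has weight at most $3$.*
2. *Derived equivalence of symmetric algebras does not preserve $\tau$-tilting finiteness. Over $\mathbb C$, the block $B(2,4)$ is $\tau$-tilting finite and $B(1,4)$ is not.*

Part 2 answers a question of Miyamoto and Wang [MW].

Several ingredients are borrowed. Finding an affine quiver in an idempotent truncation from graded decomposition numbers is the method of [ALS]. Factoring out central elements comes from [EJR]. Lifting presilting complexes along a complete local ring is known; see [Ei, Ki].

Section 2 collects notation and the results we quote. Section 3 begins with four lemmas, then treats the blocks that are Schurian-infinite in every characteristic, and finally takes the characteristics in turn.

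## 2 Background

We take $e=2$ unless stated otherwise. We write $S^\lambda$, $D^\mu$ and $P^\mu$ for the Specht, simple and indecomposable projective modules, and $d_{\lambda\mu}(v)$ for the graded decomposition numbers. We abbreviate $(4,3,1)$ to $[431]$. The following facts are standard; see [BK2] and [ALS, Section 2].

- The space $\operatorname{Hom}(P^\mu,P^\nu)$ has graded dimension $\sum_\lambda d_{\lambda\mu}(v)d_{\lambda\nu}(v)$.
- For $p=0$, the sum $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$ is the canonical basis vector computed by the LLT algorithm [LLT]. The operators $f_i$ correspond to the $i$-induction functors $F_i$.
- For $p=0$, the basic algebra is non-negatively graded and semisimple in degree $0$. The degree $1$ part of $\operatorname{Hom}(P^\mu,P^\nu)$ has dimension equal to the coefficient of $v$ in $d_{\mu\nu}+d_{\nu\mu}$.
- For $p=0$, removing a common first row or first column from $\lambda$ and $\mu$ does not change $d_{\lambda\mu}(v)$ [CMT].
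- The adjustment matrix is unitriangular. By theorems of Richards and Fayers it is the identity when $w\leq4$ and $p>w$.
- There is a duality fixing the simple modules, so $\operatorname{Ext}^1$ between simples is symmetric. We call two simples *adjacent* if it is nonzero.

Display $\lambda\in B(k,w)$ on two runners, with beads at the positions $\lambda_i-i+1$. We write $\lambda=(\alpha;\beta)$ for its $2$-quotient, where $\alpha$ is read from the positions congruent to $k$. Thus $\rho_k+2\nu=(\nu;\varnothing)$. Put $s(\lambda)=|\beta|$, and let $c(\lambda)$ be the sum of the contents of all nodes of $\alpha$ and $\beta$.

A node of content $a$ in $\alpha$ adds nodes of contents $k+2a$ and $k+2a+1$ to $\lambda$. In $\beta$, it adds contents $2a-k-1$ and $2a-k$. As $\rho_k$ is self-conjugate, the contents of the nodes of $\lambda$ of residues $k$ and $k+1$ sum respectively to
$$k(w-2s)+2c\qquad\text{and}\qquad(k+1)(w-2s)+2c.\tag{2.1}$$

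**Example.** In $B(2,4)$ we have $[6221]=(2;2)$, so $(s,c)=(2,2)$ and both sums equal $4$.

**Theorem 2.1** ([Jo], [LM], [EK, Theorem A]). *The blocks $B(k,w)$ with $k\geq w-1$ are Morita equivalent, compatibly with quotient notation, and have the following properties.*

1. *In terms of Littlewood–Richardson coefficients,* $G(\nu;\varnothing)=\sum_{\alpha,\beta}c^\nu_{\alpha\beta'}\,v^{|\beta|}(\alpha;\beta)$.
2. *They are graded Morita equivalent to the Turner double $\mathcal D$, which lies in non-negative even degrees. If $V=\mathbb F^w$, then $\mathcal D^0$ is the Schur algebra $S(w,w)$, and $\mathcal D^2$ is the $S(w,w)$-bimodule $S(w,w-1)\otimes\operatorname{End}(V)$.*

We identify $\mathcal H_n$ with the cyclotomic KLR algebra $R_n$, with generators $1_{\mathbf i},y_r,\psi_r$ [BK1]. For $i\in\{0,1\}$ let $z_i=\sum_{\mathbf i}\sum_{r:\,i_r=i}y_r1_{\mathbf i}$, a central element of degree $2$.

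**Theorem 2.2** ([EM]). *In the KLR presentation of $B=B(k,w)$, replace the polynomial $(u-u')(u'-u)$ by $(u-u'+x)(u'-u+x)$, where $x$ has degree $2$. The resulting $\mathbb F[x]$-algebra $\tilde B$ is graded cellular, satisfies $\tilde B/x\tilde B=B$, and has a symmetrising form $\tau$ of degree $-2w$. Its cell modules deform the Specht modules. On their tableau bases $y_r$ acts triangularly, with eigenvalue $x$ times the content of the node containing $r$.*

Call a map $f\colon P\to Q$ of projective modules *rigid* if
$$\operatorname{Hom}(P,Q)=f\operatorname{End}(P)+\operatorname{End}(Q)f.$$
This says that the complex $P\to Q$ is presilting. We then call the class $\theta=[Q]-[P]$ rigid. A rigid class is always represented by a rigid map for which $P$ and $Q$ have no common summand [AIR, Proposition 2.5]. We write $\langle\theta,N\rangle=\dim\operatorname{Hom}(Q,N)-\dim\operatorname{Hom}(P,N)$.

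**Theorem 2.3.** *Let $A$ be a finite-dimensional algebra.*

1. ([DIJ], [As]) *If $A$ is Schurian-finite, then every class in $K_0(\operatorname{proj}A)$ is rigid.*
2. ([ST]) *If the Schurian $A$-modules have bounded dimension, then $A$ is Schurian-finite.*

We often use two elementary facts about a Schurian module $M$. First, the image of the algebra in $\operatorname{End}_{\mathbb F}(M)$ has no nonzero nilpotent central element. In particular, $z_0$ and $z_1$ kill $M$. Second, unless $M$ is simple, no simple module occurs in both its head and its socle.

## 3 Main Results

**Lemma 3.1.** *Let $\varepsilon$ be an idempotent of $A$. Let $S_1,\dots,S_4$ be distinct simple modules such that $\varepsilon S_i$ and $\varepsilon S_{i+1}$ are adjacent over $\varepsilon A\varepsilon$, with indices modulo $4$. If $\langle\theta,S_i\rangle=(-1)^i$, and $\langle\theta,S\rangle=0$ for all simple $S$ with $\varepsilon S=0$, then $\theta$ is not rigid.*

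*Proof.* A rigid map of class $\theta$ without common summands gives a rigid map over $\varepsilon A\varepsilon$, and hence over any quotient of its basic algebra. One such quotient is the path algebra of the square with alternating orientation, over which we obtain a rigid map $P_1\oplus P_3\to P_2\oplus P_4$. Here the Hom space has dimension $4$, and the two endomorphism rings have total dimension $4$. Since $(1,1)$ lies in the kernel of $(\phi,\phi')\mapsto f\phi-\phi'f$, no map $f$ is rigid. ∎

We call such a quadruple of simples a *square*.

**Lemma 3.2.** *Let $\mathcal O$ be a complete discrete valuation ring with residue field $\mathbb F$ and fraction field $K$. Let $\Lambda$ be an $\mathcal O$-algebra which is free of finite rank. If $\theta$ is rigid for $\mathbb F\Lambda$, then its lift $\theta_K$ is rigid for $K\Lambda$. In particular, if $B(k,w)$ has a non-rigid class in characteristic $0$, then it is Schurian-infinite in every characteristic.*

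*Proof.* Lift a rigid map to a map of projective $\Lambda$-modules. The defining equality holds over $\mathcal O$ by Nakayama's lemma, and hence over $K$ and its algebraic closure.

We have $\langle\theta_K,N\rangle=\langle\theta,\overline N\rangle$, where $\overline N$ is a modular reduction of $N$. Take $\Lambda$ to be the Hecke algebra over the Witt vectors of $\mathbb F$, with $q=-1$. The adjustment matrix is unitriangular, so every class for $B(k,w)$ in characteristic $0$ has the form $\theta_K$. Now apply Theorem 2.3. ∎

**Lemma 3.3.** *Suppose $\nu$ and $\nu'$ have at most $k+1$ parts. In any characteristic, $\operatorname{Ext}^1(D^{(\nu;\varnothing)},D^{(\nu';\varnothing)})$ is the same in $B(k,w)$ and in $B(k+1,w)$.*

*Proof.* The partition $\rho_k+2\nu$ has no removable node of residue $k$. It has $k+1$ addable nodes of this residue, and adding them gives $\rho_{k+1}+2\nu$. Let $F$ and $E$ be the $(k+1)$th divided powers of induction and restriction for this residue. By the modular branching rule, they interchange the two simple modules labelled $(\nu;\varnothing)$, and likewise for $\nu'$. They are exact and adjoint, so
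$$\operatorname{Ext}^1(FD,FD')\cong\operatorname{Ext}^1(D,EFD')\cong\operatorname{Ext}^1(D,D').\qquad∎$$

**Lemma 3.4.** *Suppose $p=0$, or $p$ is odd and $p>w$. Then $\tilde B/(x-1)$ is split semisimple, and its cell modules have distinct central characters.*

*Proof.* The symmetric polynomials in the $y_r$ of a given residue are central. Their values on the cell module for $\lambda$ determine the multiset of contents of $\lambda$ modulo $2p$. Since $w<p$, every partition in $B$ is a $2p$-core, so this multiset determines $\lambda$. For $p=0$ the contents themselves are determined. A cellular algebra with one cell module in each block is split semisimple. ∎

In this situation, let $\tilde A$ be the graded basic algebra of $\tilde B$, with primitive idempotents $\varepsilon_\mu$, and put $A=\tilde A/x\tilde A$. The *support* of a homogeneous $f\in\tilde A$ is the set of $\lambda$ such that $f$ acts non-trivially on the cell module for $\lambda$ at $x=1$. Only $0$ has empty support. The idempotent $\varepsilon_\mu$ acts with rank $d_{\lambda\mu}(1)$, so its support is $X_\mu=\{\lambda:d_{\lambda\mu}\neq0\}$.

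The cellular anti-involution induces a graded anti-automorphism $*$ of $\tilde A$. It fixes the $\varepsilon_\mu$ and the symmetric polynomials above, so it preserves supports.

### 3.1 When $w\geq5$, or $w=4$ and $k\leq1$

**Theorem 3.5.** *If $w\geq5$, or if $w=4$ and $k\leq1$, then $B(k,w)$ is Schurian-infinite in every characteristic.*

*Proof.* By Lemma 3.2, it is enough to find a non-rigid class when $p=0$.

For odd $n$ put $h_n=\sum_jv^j(n-2j,1^{2j})$. Direct calculation gives $h_3=f_0f_1h_1$ and $h_{n+2}=f_0f_1h_n-f_0^{(2)}f_1^{(2)}h_{n-2}$. Hence $h_n$ is bar-invariant, and equals $G(n)$. For odd $n\geq5$ we deduce that
$$\begin{aligned}
G(n,2)&=f_0^{(2)}f_1^{(2)}h_{n-2}\\&=\sum_{j=0}^{(n-3)/2}v^j\big((n-2j,2,1^{2j})+v(n-2j,1^{2j+2})+v^2(n-2j-1,2,1^{2j+1})\big),\\
G(n,1)&=f_0f_1^{(2)}h_{n-2}=(n,1)+v(n-1,2)+\cdots,\\
G(n+1,2)&=f_1G(n,2)=(n+1,2)+v(n,3)+v(n-1,3,1)+\cdots,
\end{aligned}$$
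since in each case all non-leading coefficients are divisible by $v$. We also use $G(4)=[4]+v[31]+v[211]+v^2[1^4]$.

*Case $k\geq2$, $w\geq5$.* In the blocks of Theorem 2.1 all Hom spaces between projectives lie in even degrees. Therefore $D^{(\nu;\varnothing)}$ and $D^{(\nu';\varnothing)}$ are adjacent whenever the distinct partitions $\nu,\nu'$ contain a common partition of $w-1$. So
$$\nu=(w-1,1),\quad(w-2,2),\quad(w-3,2,1),\quad(w-2,1,1)$$
give a square. Lemma 3.3 transfers it to every $k\geq2$.

*Case $k=0$, $w\geq5$.* Put $m=2w-4$ and consider, in cyclic order,
$$(m+2,2),\quad(m+1,3),\quad(m,4),\quad(m,3,1).$$
By the formulas above and row and column removal, each consecutive pair has decomposition number $v$. This is a square.

*Case $k=1$, $w\geq4$.* Put $m=2w-3$ and truncate to the four vertices
$$\mu_1=(m+2,2),\quad\mu_2=(m,4),\quad\mu_3=(m,3,1),\quad\mu_4=(m+1,2,1).$$
Row and column removal give $d_{\mu_3\mu_2}=d_{\mu_3\mu_4}=v$. The entries of $G(\mu_1)$ at $\mu_2,\mu_3,\mu_4$ are $0,0,v^2$. So the truncation has no elements of degree $1$ at $\mu_1$, and every element of degree $2$ joining $\mu_1$ to another vertex is an arrow.

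There is such an element joining $\mu_1$ to $\mu_4$, since $d_{\mu_4\mu_1}=v^2$. There is one joining $\mu_1$ to $\mu_2$, since $(m,2,1,1)$ has coefficient $v$ in both $G(\mu_1)$ and $G(\mu_2)$. Again we have a square.

*Case $k=0$, $w=4$.* Here
$$\begin{aligned}
G[71]&=[71]+v([62]+[51^3])+v^2([611]+[4211]+[31^5])+v^3([41^4]+[221^4])+v^4[21^6],\\
G[62]&=[62]+v([611]+[53]+[431]+[4211])+v^2([51^3]+[422]+[41^4]+[3311])\\
&\qquad+v^3([4211]+[3221]+[31^5]+[22211])+v^4[221^4],\\
G[431]&=[431]+v[422]+v^2([4211]+[332])+v^3[3311]+v^4[3221].
\end{aligned}$$
Put $P=P^{[62]}$, $Q_1=P^{[71]}$ and $Q_2=P^{[431]}$. The relevant graded dimensions begin as follows.

| $\operatorname{End}P$ | $\operatorname{End}Q_1$ | $\operatorname{End}Q_2$ | $\operatorname{Hom}(Q_1,Q_2)$ | $\operatorname{Hom}(P,Q_1)$ | $\operatorname{Hom}(P,Q_2)$ |
|---|---|---|---|---|---|
| $1+4v^2$ | $1+2v^2$ | $1+v^2$ | $v^4$ | $v+3v^3$ | $v+2v^3$ |

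Suppose that $f\colon P\to Q_1\oplus Q_2$ is rigid. Then the degree $1$ part $g$ of its second component is nonzero. Discard degrees above $2$ in the endomorphism rings and above $3$ in the Hom space. The map $(\phi,\phi')\mapsto f\phi-\phi'f$ then induces a surjection from dimension $10$ to dimension $7$. Its kernel contains
$$(1,1),\qquad(z_0,z_0),\qquad(z_1,z_1),\qquad(g^*f,fg^*),$$
where $g^*$ is extended by zero on $Q_1$. We show that these are independent, which is a contradiction.

The pairs of content sums for $[71],[62],[51^3]$ are $(12,8),(6,8),(4,0)$. These points are not collinear, so $1,z_0,z_1$ are independent in $\operatorname{End}Q_1$. The fourth element vanishes on $Q_1$, so it remains to show that $gg^*\neq0$.

The module $S^{[431]}$ is a quotient of $Q_2$ and contains $D^{[62]}$ exactly once, in degree $1$. Hence the lift of $gg^*$ to $\tilde A$ has $[431]$ in its support. It does not have $[332]$ in its support. It is therefore not a multiple of $x\varepsilon_{[431]}$, and so $gg^*\neq0$ in $A$. ∎

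### 3.2 When $p=0$ or $p\geq5$

Let $w\leq4$. By (2.1), at $x=1$ the elements $1,z_0,z_1$ span the same functions on partitions as $1,s,c$. We associate to $\lambda$ the point $(s(\lambda),c(\lambda))\in\mathbb F^2$.

**Lemma 3.6.** *Suppose all decomposition numbers of $B$ are at most $1$. Let $\mu\neq\nu$ and $X=X_\mu\cap X_\nu$. Suppose that one of the following holds.*

1. *$\varepsilon_\mu A\varepsilon_\nu$ has graded dimension $v^{w-g}(1+v^2+\dots+v^{2g})$, and $s$ is injective on $X$.*
2. *It has graded dimension $v^{w-g}(1+2v^2+v^4)$ with $g=2$, and the points of $X$ form a non-degenerate parallelogram.*

*Then a nonzero element $f_{\mu\nu}\in\varepsilon_\mu\tilde A\varepsilon_\nu$ of lowest degree has support $X$, and it generates $\varepsilon_\mu A\varepsilon_\nu$ over $\mathbb F[z_0,z_1]$.*

*Proof.* Write $f=f_{\mu\nu}$. At $x=1$ we have $\tau=\sum t_\lambda\chi_\lambda$, where the $\chi_\lambda$ are the irreducible characters and all $t_\lambda\neq0$. Let $\pi$ be a homogeneous polynomial in $x,z_0,z_1$ of polynomial degree less than $g$. Then $\tau(\pi ff^*)$ has negative degree, so
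$$\sum_{\lambda\in X}t_\lambda\,\chi_\lambda(ff^*)\,\pi(\lambda)=0.$$
Any $|X|-1$ points of $X$ impose independent conditions on such polynomials. Hence the numbers $\chi_\lambda(ff^*)$ are all zero or all nonzero. As $\varepsilon_\mu$ and $\varepsilon_\nu$ act with rank one, $\chi_\lambda(ff^*)\neq0$ exactly on the support of $f$. So this support is $X$.

The multiples of $f$ by homogeneous polynomials of polynomial degree $j=0,1,2,\dots$ therefore span spaces of dimensions $1,2,\dots,g+1,g+1,\dots$ in case 1, and $1,3,4,4,\dots$ in case 2. These are the dimensions of the graded pieces of $\varepsilon_\mu\tilde A\varepsilon_\nu$. ∎

**Theorem 3.7.** *Let $p=0$ or $p\geq5$. If $w=3$, or if $w=4$ and $k\geq2$, then $B(k,w)$ is Schurian-finite.*

*Proof.* Number the $2$-regular partitions of the block $1,2,\dots$ in decreasing lexicographic order. For $k\geq w-1$ the vectors $G_i$ are given by Theorem 2.1. In the other three blocks, the LLT algorithm gives the same expressions in quotient notation, with the following exceptions.

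For $B(0,3)$:
$$\begin{aligned}
G_1&=(3;\varnothing)+v(\varnothing;3)+v(21;\varnothing)+v^2(\varnothing;21)+v^2(1^3;\varnothing)+v^3(\varnothing;1^3),\\
G_2&=(\varnothing;3)+v(2;1)+v(\varnothing;21)+v^2(21;\varnothing)+v^2(1;11)+v^3(1^3;\varnothing),\\
G_3&=(2;1)+v(21;\varnothing)+v(1;2)+v^2(\varnothing;21)+v^2(11;1)+v^3(1;11).
\end{aligned}$$
For $B(1,3)$:
$$\begin{aligned}
G_2&=(21;\varnothing)+v(2;1)+v(1^3;\varnothing)+v^2(\varnothing;3)+v^2(1;11)+v^3(\varnothing;21),\\
G_3&=(\varnothing;3)+v(1;2)+v^2(11;1)+v^3(1^3;\varnothing).
\end{aligned}$$
For $B(2,4)$:
$$\begin{aligned}
G_3&=(22;\varnothing)+v(21;1)+v(\varnothing;4)+v^2(2;11)+v^2(1;3)+v^2(1^3;1)\\&\qquad+v^3(1;21)+v^3(1^4;\varnothing)+v^4(\varnothing;22),\\
G_4&=(211;\varnothing)+v(21;1)+v(1^4;\varnothing)+v^2(2;2)+v^2(11;11)+v^3(1;21)+v^3(\varnothing;4)+v^4(\varnothing;31),\\
G_5&=(\varnothing;4)+v(1;3)+v^2(11;2)+v^3(1^3;1)+v^4(1^4;\varnothing).
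\end{aligned}$$
All decomposition numbers are at most $1$. Table 1 lists every pair $i<j$ with $X_i\cap X_j\neq\varnothing$. Lemma 3.6 applies to each, since $2$ and $3$ are invertible.

| Block | Pairs | Graded dimension | Points |
|---|---|---|---|
| $w=3$, $k\geq2$ | 12, 23 | $v^2+v^4$ | $s=1,2$ |
| $w=3$, $k=1$ | 12 | $v^2+v^4$ | $s=1,2$ |
| | 23 | $v^2+v^4$ | $s=0,3$ |
| $w=3$, $k=0$ | 12 | $v+2v^3+v^5$ | $(0,0),(3,3),(3,0),(0,-3)$ |
| | 23 | $v+2v^3+v^5$ | $(0,0),(1,1),(3,0),(2,-1)$ |
| | 13 | $v^2+v^4$ | $s=0,3$ |
| $w=4$, all $k\geq2$ | 12, 23 | $v^2+v^4+v^6$ | $s=1,2,3$ |
| | 13 | $v^4$ | $s=2$ |
| | 24 | $v^2+2v^4+v^6$ | $(1,0),(2,2),(3,0),(2,-2)$ |
| $w=4$, $k\geq3$ | 34, 45 | $v^2+v^4+v^6$ | $s=1,2,3$ |
| | 35 | $v^4$ | $s=2$ |
| $w=4$, $k=2$ | 34 | $v^2+2v^4+v^6$ | $(1,0),(4,6),(3,0),(0,-6)$ |
| | 35 | $v+v^3+v^5+v^7$ | $s=0,1,3,4$ |
| | 45 | $v^3+v^5$ | $s=0,4$ |

*Table 1: The pairs occurring in Theorem 3.7.*

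Let $M$ be a non-simple Schurian $A$-module. For $i\neq j$, every element of $\varepsilon_iA\varepsilon_j$ of degree greater than $\deg f_{ij}$ kills $M$, by Lemma 3.6. Each $\varepsilon_iA\varepsilon_i$ is commutative, as $\varepsilon_i$ acts with rank at most one on the cell modules. So its elements of positive degree act centrally on $M$, and hence as zero.

The $f_{ij}$ have full support. Thus $f_{ij}f_{jl}$ is a nonzero multiple of $f_{il}$ whenever the degrees agree and $X_i\cap X_j\cap X_l\neq\varnothing$. This expresses $f_{13}$ as a product. For $w=4$ it does the same for $f_{35}$ when $k\geq3$, and for $f_{45}$ when $k=2$.

Consequently $M$ is a representation of the double quiver of one of the following graphs. By degrees, all paths of length two act as zero, except possibly the listed paths and their reverses.

- For $w=3$: the line $1,2,3$, with exceptional path $123$.
- For $w=4$, $k\geq3$: the triangle $2,3,4$, with leaves $1$ at $2$ and $5$ at $4$, and exceptional paths $123$ and $543$.
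- For $w=4$, $k=2$: the triangle $2,3,4$, with leaves $1$ at $2$ and $5$ at $3$, and exceptional paths $123$ and $534$.

Every edge has an endpoint that is not the midpoint of an exceptional path containing that edge. If both arrows on the edge acted non-trivially, this endpoint would occur in both the head and the socle of $M$. So at most one of them does.

A tree with at most five vertices and valencies at most three is Dynkin. By Gabriel's theorem, we may therefore assume that all three edges of the triangle act non-trivially. Then the triangle contains two consecutive nonzero maps $\phi\colon M_i\to M_j$ and $\chi\colon M_j\to M_l$, and $\chi\phi=0$. Since $j$ is not in both head and socle, there is a leaf $j'$ at $j$ whose edge acts non-trivially. After dualising if necessary, this edge acts by a map $\eta\colon M_j\to M_{j'}$.

Now $j$ is in the head of $M$, so it is not in the socle, and $\eta$ is injective on $\operatorname{im}\phi$. Thus $M$ has the two-dimensional submodule $j\to j'$. If $\operatorname{im}\eta\neq\operatorname{im}\eta\phi$, this module is also a quotient of $M$, which is impossible. Also $\eta$ is surjective, as $M$ is indecomposable. Hence
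$$M_j=\operatorname{im}\phi\oplus\ker\eta,\qquad\eta\colon\operatorname{im}\phi\xrightarrow{\ \sim\ }M_{j'}.$$
Delete $j'$, and split $j$ into two vertices carrying $\operatorname{im}\phi$ and $\ker\eta$. We obtain an indecomposable representation of a Dynkin tree, from which $M$ can be recovered. There are finitely many of these. ∎

### 3.3 When $p=2$

**Theorem 3.8.** *Let $p=2$. Then $B(k,w)$ is Schurian-finite for $w\leq3$, and $B(k,4)$ is Schurian-infinite for $k\geq2$.*

*Proof.* Here $\mathcal H_n=\mathbb F\mathfrak S_n$. Blocks with dihedral defect groups are $\tau$-tilting finite [EJR], which settles $w=2$.

Let $w=3$. The sum $T$ of all transpositions acts on the simple modules of $B$ as the content sum, which is odd. So $T$ is a central unit of $B$, and $B=B'\oplus B'T$, where $B'=B\cap\mathbb F\mathfrak A_n$. On a Schurian $B$-module $T$ acts as $1$, so the module is determined by its restriction to $B'$, which is again Schurian. The defect groups of $B'$ are Sylow $2$-subgroups of $\mathfrak A_6$. These are dihedral, so [EJR] applies again.

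Let $w=4$. By Theorem 2.1 we may assume $k\in\{2,3\}$. We use Lemma 3.2 with $\mathcal O$ obtained from the Witt vectors by adjoining $q=\sqrt{-1}$. The Hecke algebra over $K$ then has $e=4$. For $k=2$ consider
$$\lambda_1=(10,1),\quad\lambda_2=(8,3),\quad\lambda_3=(6,5),\quad\lambda_4=(6,3,2).$$
For $k=3$, add a column of length three to each. For $e=4$ in characteristic $0$, the LLT algorithm and column removal give
$$d_{\lambda_2\lambda_1}=d_{\lambda_3\lambda_2}=d_{\lambda_4\lambda_3}=d_{\lambda_4\lambda_1}=v.$$
So the simple modules $D_K^{\lambda_i}$ form a square.

The $\lambda_i$ are $2$-regular and lie in $B(k,4)$. The reduction of $D_K^{\lambda_i}$ contains $D^{\lambda_i}$ once, and its other composition factors have more dominant labels. Hence some integral combination $\theta$ of the $[P^{\lambda_i}]$ satisfies $\langle\theta_K,D_K^{\lambda_i}\rangle=(-1)^i$. By Lemmas 3.1 and 3.2, $\theta$ is not rigid. ∎

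### 3.4 When $p=3$

From now on, **$p=3$**.

**Theorem 3.9.** *If $k\geq2$, then $B(k,3)$ and $B(k,4)$ are Schurian-infinite.*

*Proof.* Put $S=S(w,w)$, with Weyl modules $\Delta(\lambda)$ and simple modules $L(\lambda)$. The Turner double has the trivial extension $S\ltimes\mathcal D^2$ as a quotient.

Let $w=3$. The quiver of $S$ is the double of the line $L[3],L[21],L[1^3]$. The algebra $S(3,2)$ is semisimple, so $\mathcal D^2$ has the summand $\operatorname{End}_{\mathbb F}(\operatorname{Sym}^2V\otimes V)$. The module $\operatorname{Sym}^2V\otimes V$ is the self-dual projective cover $S\varepsilon$ of $L[21]$, so this summand is $S\varepsilon\otimes\varepsilon S$. A module over $S\ltimes(S\varepsilon\otimes\varepsilon S)$ is an $S$-module $M$ with a linear map $y$ on $\varepsilon M$ such that $y(\varepsilon S\varepsilon)y=0$.

Take $M=(\mathbb F\to\mathbb F^2\leftarrow\mathbb F)$, with $y\neq0$ and $y^2=0$. Let the two arrows have images spanned by $u\notin\ker y$ and $u+t\,yu$. A map commuting with $y$ and preserving $\mathbb Fu$ is scalar. So these modules are Schurian, and they are pairwise non-isomorphic as $t$ runs over $\mathbb F$.

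Let $w=4$ and $k\geq3$. The modules $L[31]$ and $L[211]$ lie in simple blocks of $S$. The remaining block has the line $L[4],L[22],L[1^4]$, so $L[22]$ and $L[1^4]$ are adjacent. For each $\alpha\vdash3$, the bimodule $\mathcal D^2$ surjects onto $\operatorname{End}_{\mathbb F}(L(\alpha)\otimes V)$. Characters and blocks show that
$$L[1^3]\otimes V=L[1^4]\oplus L[211],\qquad L[21]\otimes V=L[22]\oplus L[31].$$
So the two summands in each sum are adjacent over $\mathcal D$.

Next, $\mathcal D^2$ is filtered by the bimodules formed from two copies of $\Delta(\alpha)\otimes V$, and $\Delta[21]\otimes V$ contains both $L[31]$ and $L[211]$. As these lie in simple blocks of $S$, they too are adjacent over $\mathcal D$. Thus $L[1^4],L[211],L[31],L[22]$ is a square.

It remains to treat $k=2$. In $B(3,4)$, the projective $P^{(1^4;\varnothing)}$ is obtained from $S^{\rho_4}$ by a fourth divided power of induction. Its endomorphism ring therefore has graded dimension $1+v^2+\dots+v^8$. For $L[22]$ and $L[1^4]$ the corresponding ring has dimension $2$ in degree $0$. For $L[31]$ and $L[211]$ it has dimension $2$ in degree $2$, by the filtration above. So $D^{(1^4;\varnothing)}$ corresponds to $L[4]$. The square thus consists of the $D^{(\nu;\varnothing)}$ where $\nu$ has at most three parts, and Lemma 3.3 transfers it to $B(2,4)$. ∎

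**Remark.** The family used for $w=3$ comes from an algebra of affine type in the sense of Geiss, Leclerc and Schröer [GLS].

For $B(0,3)$ and $B(1,3)$ we use the KLR presentation. We have $y_1=0$, and $1_{\mathbf i}=0$ if $\mathbf i$ begins with $1$, $00$ or $0100$. On $1_{\mathbf i}$ the following relations hold.

- If $i_r=i_{r+1}$, then $\psi_r^2=0$ and $\psi_ry_{r+1}-y_r\psi_r=y_{r+1}\psi_r-\psi_ry_r=1$.
- If $i_r\neq i_{r+1}$, these two differences vanish and $\psi_r^2=-(y_r-y_{r+1})^2$.
- If $i_r=i_{r+2}\neq i_{r+1}$, then $\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}=y_r-2y_{r+1}+y_{r+2}$.

On $1_{010}$ they give $y_2^2=0$ and $y_3=-y_2$.

Let $C=1_{01010}R_51_{01010}$, the basic algebra of $B(1,2)$. Let $\varepsilon_1,\varepsilon_2$ be its idempotents for $[5]$ and $[32]$. In $C$ put
$$\delta=y_3,\quad\zeta=y_3+y_5,\quad\ell=\varepsilon_1\delta\varepsilon_1,\quad\gamma=\varepsilon_2\delta\varepsilon_1,\quad\gamma^*=\varepsilon_1\delta\varepsilon_2.$$
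Then $\delta^2=0$, and $\zeta$ is central in $C$.

**Lemma 3.10.** *The algebra $C$ is generated by $\varepsilon_1$ and $\delta$. We have*
$$\zeta=\varepsilon_2\delta\varepsilon_2,\qquad\gamma\ell=\ell\gamma^*=0,\qquad\ell^2=-\gamma^*\gamma\neq0.$$
*The quotient $\Gamma=C/\zeta C$ has basis $\varepsilon_1,\varepsilon_2,\ell,\gamma,\gamma^*,\ell^2$.*

*Proof.* We have $G[5]=[5]+v[311]+v^2[1^5]$ and $G[32]=[32]+v[311]+v^2[221]$. So each $\varepsilon_iC\varepsilon_i$ has graded dimension $1+v^2+v^4$, and $\varepsilon_1C\varepsilon_2$ has graded dimension $v^2$. This gives $\gamma\ell=\ell\gamma^*=0$.

Lemma 3.4 applies, since $w=2$. On $X_{[5]}$ the element $\zeta$ takes the values $6,0,-6$, so $\zeta\varepsilon_1=0$. On $X_{[32]}$ it takes the values $2,0,-2$, so $x$ and $\zeta$ span the degree $2$ part of $\varepsilon_2\tilde C\varepsilon_2$. The element $\varepsilon_2y_5\varepsilon_2$ vanishes at $[32]$ and $[221]$, and is therefore zero. Thus $\varepsilon_2\delta\varepsilon_2=\zeta\neq0$.

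The element $\ell$ takes the different values $\pm2$ at $[5]$ and $[1^5]$, so $\ell\neq0$ in $C$. The symmetrising form pairs degree $2$ with itself, whence $\ell^2\neq0$ and $\zeta^2\neq0$. Finally, $\delta^2=0$ gives $\ell^2=-\gamma^*\gamma$, so $\gamma$ and $\gamma^*$ are nonzero. ∎

For a $\Gamma$-module $U$, define two vectors in $\mathbb Z^2$:
$$r(U)=(\dim\ker\delta,\ \operatorname{rk}\delta),\qquad r'(U)=(\dim\varepsilon_1U-\operatorname{rk}\ell^2,\ \dim\varepsilon_1U-\operatorname{rk}\ell+\operatorname{rk}\ell^2).$$

**Lemma 3.11.** *Both $\dim\operatorname{End}_\Gamma(U)-\frac14|r(U)|^2$ and $\dim\operatorname{End}_\Gamma(U)-\frac14|r'(U)|^2$ tend to infinity with $\dim U$.*

*Proof.* The module $\Gamma\varepsilon_1$ is projective and injective, and every other indecomposable is killed by $\operatorname{rad}^2\Gamma$. The separated quiver has type $A_4$, so there are nine indecomposables $U_i$. They are listed below, with arrows pointing from head to socle.

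| $i$ | $U_i$ | $\dim\operatorname{Hom}(U_i,U_j)$, $j=1,\dots,9$ | $r$ | $r'$ |
|---|---|---|---|---|
| 1 | $1$ | 1 0 0 1 1 1 1 1 1 | (1,0) | (1,1) |
| 2 | $2$ | 0 1 1 0 0 1 0 1 0 | (1,0) | (0,0) |
| 3 | $1\to2$ | 1 0 1 1 1 1 1 1 1 | (1,1) | (1,1) |
| 4 | $2\to1$ | 0 1 1 1 0 1 1 2 1 | (1,1) | (1,1) |
| 5 | $1\to1$ | 1 0 0 1 2 1 2 1 2 | (1,1) | (2,1) |
| 6 | $2\leftarrow1\to1$ | 1 0 1 1 2 2 2 2 2 | (2,1) | (2,1) |
| 7 | $1\to1\leftarrow2$ | 1 1 1 1 1 2 2 2 2 | (2,1) | (2,1) |
| 8 | $2\leftarrow1\to1\leftarrow2$ | 1 1 2 1 1 2 2 3 2 | (2,2) | (2,1) |
| 9 | $\Gamma\varepsilon_1$ | 1 0 1 1 2 2 2 2 3 | (2,2) | (2,2) |

Write $U=\bigoplus U_i^{m_i}$. Both expressions are quadratic forms in the $m_i\geq0$. Discarding the positive cross terms and multiplying by $4$ leaves, respectively,
$$3m_1^2+3m_2^2+2m_3^2+2m_4^2+6m_5^2+3m_6^2+3m_7^2+4m_8^2+4m_9^2-2m_2(m_1+m_5+2m_9),$$
$$2m_1^2+4m_2^2+2m_3^2+2m_4^2+3m_5^2+3m_6^2+3m_7^2+7m_8^2+4m_9^2-2m_5(m_3+m_4+m_8).$$
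Both are positive definite. ∎

**Theorem 3.12.** *The blocks $B(0,3)$ and $B(1,3)$ are Schurian-finite.*

*Proof.* By Theorem 2.3, it is enough to bound the dimension of a non-simple Schurian module $M$. The KLR basis theorem gives
$$R_n=\sum_r\psi_r\cdots\psi_{n-1}R_{n-1}[y_n]=R_{n-1}[y_n]+R_{n-1}\psi_{n-1}R_{n-1}[y_n].$$
From the first expression we obtain
$$1_{010101}R_61_{010101}=C[y_6],\qquad1_{010110}R_61_{010101}=\psi_5C[y_6]+\psi_4\psi_5C[y_6].\tag{3.1}$$

*The block $B(0,3)$.* The projective $R_61_{010101}$ is $P^{[6]}\oplus P^{[42]}$. The idempotent $\psi_4y_51_{010110}$ is primitive and corresponds to $D^{[51]}$. After dualising, we may assume that $D^{[51]}$ is not in the head of $M$. Then $M$ is generated by $U=1_{010101}M$. As $z_0$ and $z_1$ act as zero, we have $\zeta=0$ and $y_6=-y_2-y_4$ on $U$. So $U$ is a $\Gamma$-module.

Let $N$ be the kernel of $\psi_4\psi_5$ on $U$. It is $\delta$-stable, since $y_3$ commutes with $\psi_4$ and $\psi_5$. By (3.1), $M$ is the quotient of $R_61_{010101}\otimes_{C[y_6]}U$ by the submodule generated by $\psi_4\psi_5\otimes N$. So every $\Gamma$-endomorphism of $U$ preserving $N$ extends to $M$, and is therefore scalar. It follows that the $\operatorname{Aut}_\Gamma(U)$-orbit of $N$ has dimension $\dim\operatorname{End}_\Gamma(U)-1$.

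Write $r(U)=(r_1,r_2)$, and let $n_1,n_2$ be the nullity and rank of $\delta$ on $N$. A $\delta$-stable subspace with these invariants is given by choosing $\delta N\subseteq\delta U$, then $N\cap\ker\delta$, and then a lift of $\delta N$. These subspaces therefore form a variety of dimension
$$n_1(r_1-n_1)+n_2(r_2-n_2)\leq\tfrac14|r(U)|^2.$$
Lemma 3.11 now bounds $\dim U$, and hence $\dim M$.

*The block $B(1,3)$.* The projective $R_71_{0101010}$ has class $G[7]+2G[52]+G[421]$. Both $G[52]$ and $G[421]$ are monomials in divided powers, so they remain classes of projectives. Hence $1_{0101010}$ is a full idempotent. Put
$$W=1_{0101010}M,\qquad\sigma=\psi_5\psi_4\psi_6\psi_51_{0101010}.$$
On $W$ we have $y_6=-y_2-y_4$ and $y_7=-\zeta$. Let $\bar A$ be the image of $1_{0101010}R_71_{0101010}$ in $\operatorname{End}_{\mathbb F}(W)$.

We claim that $\bar A$ is generated by $\varepsilon_1$, $\delta$ and $\sigma$. In the second expression for $R_7$, the element $\psi_6$ acts on idempotents $1_{\mathbf j00}$ with $1_{\mathbf j}\in B(2,1)$. That block has one simple module, so $1_{01011}$ is full in it, and we may take $\mathbf j=01011$. By (3.1) and its image under the anti-involution, the only generators needed beyond $C$ are $\sigma$ and $\psi_5\psi_6\psi_5=\sigma y_6-y_4\sigma$. This proves the claim.

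The quadratic relations give $\sigma^2=-2\sigma=\sigma$, and $\sigma$ commutes with $\delta$. On $W$, the braid relation gives $\psi_5\psi_4\psi_5=-(y_4+y_5+y_6)=-\zeta$. Inserting $1=\psi_6y_7-y_6\psi_6$ gives $\psi_5\psi_4\psi_5=\sigma y_7-y_5\sigma$. Hence
$$\zeta=\sigma\zeta+\zeta\sigma-\sigma\delta.\tag{3.2}$$

The idempotent $\sigma$ factors through the primitive idempotent $y_5\psi_4y_7\psi_61_{0101100}$. So it is zero or corresponds to $P^{[52]}$, whose endomorphisms of degree $0$ are scalars. The projective $R_7\varepsilon_11_{0101010}$ has class $G[7]+G[52]$. It is indecomposable, because $[S^{[52]}:D^{[7]}]=1$ when $p=3$ [Ja]. Therefore $\sigma\varepsilon_1\sigma=0$.

*Step 1: the element $a=\varepsilon_1\sigma\varepsilon_1$ is zero in $\bar A$.* Multiplying (3.2) on the left by $\varepsilon_1$ gives
$$\varepsilon_1\sigma(\delta-\zeta)=0,\qquad\text{where}\qquad\delta-\zeta=\ell+\gamma+\gamma^*=\varepsilon_1\delta+\delta\varepsilon_1-\ell.\tag{3.3}$$
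Multiplying on the right by $\varepsilon_2$ and by $\sigma$ gives $a\gamma^*=0$ and $a\ell\sigma=0$. Symmetrically, $\gamma a=0$ and $\sigma\ell a=0$.

Thus $a$, $a\ell$, $\ell a$ and $\ell a\ell$ are killed on both sides by $\sigma,\varepsilon_2,\gamma,\gamma^*$ and $\zeta$. Moreover $a\ell^2=\ell^2a=0$, since $\ell^2=-\gamma^*\gamma$. So $\ell a\ell$ is central and nilpotent in $\bar A$, and vanishes. The same argument then applies to $a\ell$ and $\ell a$, and finally to $a$.

*Step 2: we may assume $\varepsilon_1\sigma=0$.* After dualising, $D^{[52]}$ is not in the head of $M$. By Step 1 and (3.3), both $\varepsilon_1\sigma$ and $\varepsilon_1\sigma\delta=\varepsilon_1\sigma\zeta$ are killed on the right by $\varepsilon_1$. So they span a right ideal, and it is fixed by right multiplication by $\sigma$. Their common kernel is therefore a submodule of $W$, and $\sigma$ acts as the identity on the quotient. This quotient has only composition factors $D^{[52]}$, so it is zero.

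*Step 3: counting dimensions.* Now $N=\sigma W$ is a submodule. By (3.2) we have $\zeta W\subseteq N$, so $U=W/N$ is a $\Gamma$-module. Identify $U$ with the $\delta$-stable complement $(1-\sigma)W$. Then
$$\varepsilon_1(u,n)=(\varepsilon_1u,\ \alpha\varepsilon_1u)$$
for some linear map $\alpha\colon\varepsilon_1U\to N$. The relation $\gamma\ell=0$ says that $(\delta\alpha-\alpha\ell)\ell=0$.

Let $T$ be the space of all maps $\alpha$ satisfying this relation. They are the maps whose restriction to $\ell U$ intertwines $\ell$ with $\delta$. If $n_1,n_2$ are the nullity and rank of $\delta$ on $N$, and $r'(U)=(r_1',r_2')$, then
$$\dim T=r_1'n_1+r_2'n_2,\qquad\dim\operatorname{End}_{\mathbb F[\delta]}(N)=n_1^2+n_2^2.$$
The kernel of the map
$$\operatorname{End}_\Gamma(U)\oplus\operatorname{End}_{\mathbb F[\delta]}(N)\to T,\qquad(\phi,\phi')\mapsto\phi'\alpha-\alpha\phi,$$
consists of endomorphisms of $W$, so it is one-dimensional. Therefore
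$$\Big(\dim\operatorname{End}_\Gamma(U)-\tfrac14|r'(U)|^2\Big)+\big(n_1-\tfrac12r_1'\big)^2+\big(n_2-\tfrac12r_2'\big)^2\leq1.$$
By Lemma 3.11 this bounds $\dim U$, and then $\dim N$. Hence $\dim M$ is bounded. ∎
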